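\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm, bottom=3cm, left=2cm, right=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\title{The clique-building game on large complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the clique-building game of Erd\H{o}s. Two players take turns claiming edges of $K_n$, and the first player wins if she ends with a strictly larger clique than her opponent. Erd\H{o}s conjectured that the second player wins for every $n\geq 3$, and this was known for three quarters of the integers. We prove it for almost all $n$. We also answer his question on the biased game for all large $n$: with two edges per turn, the second player obtains a strictly larger clique.
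\end{abstract}

\section{Introduction}

The theory of positional games started with the papers of Hales and Jewett~\cite{HJ} and of Erd\H{o}s and Selfridge~\cite{ES}, and is presented in the books~\cite{beck,HKSS}. Most of it concerns the {\it Maker-Breaker convention}, where one player builds a structure and the other one only tries to stop her. A central result in this convention is Beck's solution of the clique game~\cite{beck}: on the edges of $K_n$, the largest clique that Maker can be sure to build has order
$$\lfloor 2\log_2 n-2\log_2\log_2 n+2\log_2 e-3+o(1)\rfloor .$$
Much less is known when both players build. A single sequence of moves must then serve for attack and for defense, and having a strategy for each of these tasks is not enough.

An old example is the {\it clique-building game}, which appears in a list of problems of Erd\H{o}s published in 1983~\cite{guy}. Alice and Bob alternately claim edges of $K_n$ until none is left, and Alice starts. She wins if her largest clique is strictly larger than that of Bob. Erd\H{o}s conjectured that Bob wins for every $n\geq 3$. He also asked about a {\it biased} version: if Bob claims two edges per turn and $n\geq 4$, can he obtain a strictly larger clique than Alice?

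The first progress is due to Malekshahian and Spiro~\cite{MS}, who proved by strategy stealing that the conjecture holds for at least three quarters of the values of $n$. They also studied the biased game for larger biases. Cambie and Provoost~\cite{CP} then solved the biased game when Bob claims three edges per turn.\\

In this paper, we prove that the conjecture holds for almost all $n$: Alice wins for at most $O(N/(\log N)^{1/5})$ integers $n\leq N$. For every large $n$ outside an explicit set of density zero, we give an integer $q$ and a strategy with which Bob builds a clique of order $q$ and, in the same play, denies Alice a clique of order $q+1$. We also prove that the answer to the biased question is positive for all large $n$. We do not reach every $n$: the conjecture remains open on a set of density zero, and the biased question for finitely many values.

Our approach resembles the way Duch\^ene, Dumas, Oijid, Parreau and R\'emila~\cite{forests} reconcile attack and defense in the Maker-Maker domination game on forests. They single out the {\it traps}, where a player has to answer, and they split the board into components in which the answers can be given locally. The main danger in their game is a long sequence of traps, which lets one player dictate all the moves of the other. Our strategy on $K_n$ has a similar shape. The traps are now the cliques that Alice has nearly completed. Bob splits them off into small boards, and we show that he can prevent traps from triggering each other in long sequences. His defense then uses so few edges that his attack is unaffected.

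The quantitative tools come from the work of Beck. Controlling Maker's potential with an auxiliary one, and moving dangerous sets from a ``big game'' to a ``small game'', are the ideas behind the two halves of his theorem~\cite{beck02,beck}. Our contribution is a form of these two arguments in which they run on a single potential. The proofs are self-contained.\\

Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:pot} two lemmas on potentials. The biased game, which is the easier one, is treated in Section~\ref{sec:biased}. Section~\ref{sec:unbiased} describes Bob's strategy in the unbiased game and derives the main theorem from three technical lemmas, which are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

All the games are played on the edges of $K_n$. An {\it $s$-set} is a set of $s$ vertices. For a set $S$ of vertices, $E(S)$ is the set of edges with both ends in $S$. For a family or a sequence $C$ of sets of vertices, $E(C)$ is the union of the sets $E(S)$ over the members $S$ of $C$. The order of a largest clique of a graph $G$ is $\omega(G)$. We write $\log$ for the logarithm in base $2$ and $\ln$ for the natural logarithm.

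\subsection{The clique-building game}

In the game with {\it bias} $b$, Alice claims one edge, then Bob claims $b$ edges (or all the remaining ones if there are fewer), and so on. Their final graphs are denoted by $G_A$ and $G_B$. In the {\it unbiased game}, we have $b=1$ and Bob wins if $\omega(G_B)\geq\omega(G_A)$. In the {\it biased game}, we have $b=2$ and Bob wins if $\omega(G_B)>\omega(G_A)$.

\paragraph{Positions.} A {\it position} is a pair $P=(E_A,E_B)$ of disjoint sets of edges, owned by Alice and Bob respectively. The other edges are {\it unclaimed in $P$}. A position without unclaimed edges is {\it complete}. The empty position is denoted by $P_0$.

\paragraph{Passing.} It will be convenient to let Bob pass, that is, claim fewer edges than he is entitled to. The following standard fact allows this.

\begin{observation}\label{obs:pass}
If Bob can ensure $\omega(G_A)\leq a$ and $\omega(G_B)\geq c$ when he is allowed to pass, then he can ensure it without passing.
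\end{observation}

\begin{proof}
Bob follows his strategy in an imagined play. When it tells him to pass, or to claim an edge that he already owns in the real play, he claims an arbitrary edge and leaves it unclaimed in the imagined play. Every real move of Alice is legal in the imagined play. When the real play is over, the edges that are unclaimed in the imagined play all belong to Bob. He finishes the imagined play with arbitrary moves for Alice. Her imagined graph then contains her real graph, and his imagined graph is contained in his real graph.
\end{proof}

\subsection{Traps}

In~\cite{forests}, a trap is a single vertex that must be claimed at once. Bob cannot wait that long here, since one edge of Alice can bring many cliques closer to completion. He will therefore react while about $t$ edges are still missing, by setting these edges aside.

\begin{definition}\label{def:trap}
Let $k$ and $t$ be integers, and let $P$ be a position in which some unclaimed edges are marked as {\em frozen}. An edge is {\em free} if it is unclaimed and not frozen. A {\em trap} is a $k$-set $S$ such that $E(S)$ contains no edge of Bob and at most $t$ free edges.
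\end{definition}

Freezing the free edges of a trap may create new traps. This is the chain reaction that Bob has to keep short.

\section{Potentials derived from the Maker-Breaker convention}\label{sec:pot}

\subsection{Blocking several families at once}

The first lemma is the argument of Erd\H{o}s and Selfridge~\cite{ES} in the biased form due to Beck~\cite{beck82}. We let each set have its own parameter.

\begin{lemma}\label{lem:block}
Consider a finite family of sets $F$ of edges, each given with two reals $c_F>0$ and $0<\nu_F\leq 1$. For a position $P=(E_A,E_B)$, let
$$\Psi(P)=\sum_F c_F\,(1+b\nu_F)^{|F\cap E_A|}\,(1-\nu_F)^{|F\cap E_B|},$$
where $0^0=1$. In the game with bias $b$, Bob can ensure that the final value of $\Psi$ is at most $(1+b)\Psi(P_0)$.
\end{lemma}

\begin{proof}
Let $w_F$ be the current value of the term of $F$, and let $d(e)=\sum_{F\ni e}\nu_Fw_F$ for an unclaimed edge $e$. If Alice claims $e$, then $\Psi$ increases by $b\,d(e)$. If Bob claims $e$, then $\Psi$ decreases by $d(e)$ and no value of $d$ increases.

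Bob claims his edges one by one, always maximizing $d$. If Alice claims $g$ after a turn of Bob, then each of his last $b$ edges has decreased $\Psi$ by at least the current value of $d(g)$. Hence $\Psi$ never exceeds its value after the first move of Alice, which is at most $(1+b)\Psi(P_0)$.
\end{proof}

The proof works on any finite board. With $b=1$, $\nu_F=1$ and $c_F=2^{-|F|}$, it gives the usual criterion.

\begin{corollary}[\cite{ES}]\label{cor:ES}
If a family of subsets $F$ of a finite board satisfies $\sum_F2^{-|F|}<1/2$, then Bob, playing second with bias $1$, can prevent Alice from claiming all the elements of any of them.
\end{corollary}

\subsection{Building and blocking with the same moves}

For a set $F$ of edges, let $\alpha_F(P)$ be the probability that Alice owns all of $F$ when each unclaimed edge of $P$ is given to one of the players, uniformly and independently. Thus $\alpha_F(P)=0$ if $F$ contains an edge of Bob, and otherwise $\alpha_F(P)=2^{-u}$, where $u$ is the number of unclaimed edges of $F$. We define $\beta_F(P)$ in the same way for Bob. A move at most doubles each of these numbers. If $C$ is a set of vertices or a sequence of such sets, we write $\alpha_C$ and $\beta_C$ for $\alpha_{E(C)}$ and $\beta_{E(C)}$.

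Let $\Phi=\sum_F(x_F\alpha_F+y_F\beta_F)$, with real coefficients of any sign. The {\it value} of an unclaimed edge $e$ in $P$ is
$$D(e)=\sum_{F\ni e}\big(x_F\alpha_F(P)-y_F\beta_F(P)\big).$$

\begin{lemma}\label{lem:round}
Let $e$ and $g$ be two unclaimed edges of $P$ with $D(g)\leq D(e)$. Let $P'$ be obtained from $P$ by giving $e$ to Bob and $g$ to Alice. Then
$$\Phi(P')-\Phi(P)\leq-\sum_{F\supseteq\{e,g\}}\big(x_F\alpha_F(P)+y_F\beta_F(P)\big).$$
\end{lemma}

\begin{proof}
From $P$ to $P'$, the number $\alpha_F$ is multiplied by $(1-\mathbf 1_{e\in F})(1+\mathbf 1_{g\in F})$, and $\beta_F$ by $(1+\mathbf 1_{e\in F})(1-\mathbf 1_{g\in F})$. Expanding these products shows that $\Phi(P')-\Phi(P)$ equals the right-hand side plus $D(g)-D(e)$.
\end{proof}

Hence, if Bob claims an edge of maximum value, only the terms with a negative coefficient can make $\Phi$ increase over a round.

\section{The biased game}\label{sec:biased}

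With two edges per turn, Bob only needs to defend. If he keeps the graph of Alice sparse on every set of logarithmic size, then his own graph contains a large clique. Potentials were used to control densities in a similar way in~\cite{jumble}.

\begin{theorem}\label{thm:biased}
Bob wins the biased game on $K_n$ for every $n\geq e^{200}$.
\end{theorem}

\begin{proof}
Let $k=\lceil 2\log_3n\rceil+1$, $m=\lceil 210\ln n\rceil+1$ and $\gamma=(6/5)^{-2/5}(9/10)^{-3/5}$. Since $\gamma^{-5}=1.04976>e^{1/21}$, we have $\gamma<e^{-1/105}$. We apply Lemma~\ref{lem:block} with $b=2$ to the following sets:
\begin{itemize}
\item $F=E(S)$ for each $k$-set $S$, with $\nu_F=1$ and $c_F=3^{-\binom k2}$;
\item $F=E(S)$ for each $m$-set $S$, with $\nu_F=1/10$ and $c_F=\gamma^{\binom m2}$.
\end{itemize}
We have
$$\Psi(P_0)\leq\frac{\big(n3^{-(k-1)/2}\big)^k}{k!}+\frac{\big(ne^{-(m-1)/210}\big)^m}{m!}\leq\frac1{k!}+\frac1{m!}<\frac13 .$$
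Thus Bob can ensure that every term of $\Psi$ is smaller than $1$ at the end of the game. A clique of Alice of order $k$ would give a term equal to $1$. Hence $\omega(G_A)\leq k-1<1.83\ln n+1$.

An $m$-set in which Alice owns at least $2/5$ of the edges would give a term of at least $1$. Hence Bob owns at least $3/5$ of the edges of every $m$-set and, by averaging, of every larger set. Let $U_0$ be the set of all vertices. As long as $|U_i|\geq m$, choose $v_{i+1}\in U_i$ with at least $\frac35(|U_i|-1)$ neighbors in $U_i$ in the graph $G_B$, and let $U_{i+1}$ be the set of these neighbors. Then $|U_{i+1}|+\frac32\geq\frac35(|U_i|+\frac32)$. If the process stops at $U_j$, then $v_1,\dots,v_j$ form a clique of $G_B$ and $(3/5)^jn\leq m+1\leq 211\ln n$. With $x=\ln n$, we get $\omega(G_B)\geq1.95\,(x-\ln(211x))$, and so
$$\omega(G_B)-\omega(G_A)>0.12x-1.95\ln(211x)-1 .$$
The right-hand side is positive for $x=200$ and increasing for $x\geq200$.
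\end{proof}

\section{The unbiased game}\label{sec:unbiased}

In the unbiased game, the previous argument only gives Bob a clique about half as large as the bound on that of Alice. This section presents the strategy that proves our main result.

\begin{theorem}\label{thm:main}
The number of integers $n\leq N$ such that Alice wins the unbiased game on $K_n$ is $O(N/(\log N)^{1/5})$. In particular, Bob wins for a set of integers of density $1$.
\end{theorem}

\subsection{Regular integers}

Let
$$\mu_s=\mu_s(n)=\binom ns2^{-\binom s2}\qquad\text{and}\qquad\Lambda=\Lambda(n)=2^{(\log n)^{4/5}} .$$
For large $n$, let $q=q(n)$ be the largest integer such that $\mu_q\geq n^2$.

\begin{definition}
The integer $n$ is {\em regular} if $\mu_q\geq\Lambda^7n^2$ and $\mu_{q+1}\leq\Lambda^{-7}n^2$.
\end{definition}

\begin{lemma}\label{lem:regular}
We have $q=2\log n-2\log\log n+O(1)$, and $\mu_q\leq n^3$ for large $n$. Moreover, only $O(N/(\log N)^{1/5})$ integers $n\leq N$ are not regular.
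\end{lemma}

\begin{proof}
For $1\leq s\leq n$, the number $\mu_s^{1/s}$ lies between $(n/s)2^{-(s-1)/2}$ and $e$ times this quantity. Taking $s=\lceil\log n\rceil$ shows that $q\geq\log n$ for large $n$. Hence $\mu_q^{1/q}\geq1$ and $\mu_{q+1}^{1/(q+1)}\leq4$. This gives $q2^{q/2}=\Theta(n)$ and the estimate of $q$. It follows that $\mu_q/\mu_{q+1}=(q+1)2^q/(n-q)=O(n/\log n)$, so $\mu_q\leq n^3$ for large $n$.

If $n$ is not regular, then $\Lambda^{-7}n^2<\mu_s(n)<\Lambda^7n^2$ for some $s\in\{q,q+1\}$. When $n$ ranges over $[M,2M]$ with $M$ large, there are $O(1)$ possible values of $s$, all at least $\log M$. If two integers $n<n'$ of this interval satisfy the above inequalities with the same $s$, then
$$(n'/n)^s\leq\mu_s(n')/\mu_s(n)\leq4\Lambda(2M)^{14},$$
so $n'/n=1+O((\log M)^{-1/5})$. Thus $[M,2M]$ contains $O(M/(\log M)^{1/5})$ integers that are not regular. We conclude by summing over the powers of two $M\leq N$.
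\end{proof}

Theorem~\ref{thm:main} is therefore a consequence of the next statement.

\begin{theorem}\label{thm:regular}
If $n$ is regular and large enough, then Bob can ensure $\omega(G_A)\leq q\leq\omega(G_B)$ in the unbiased game.
\end{theorem}

From now on, $n$ is regular and large enough. We set
$$k=q+1,\qquad\mu=\mu_q,\qquad t=\lceil20(\log n)^{1/5}\rceil,\qquad R=1000t^3,\qquad L=(tk)^{61}.$$
We will use that $\Lambda=n^{o(1)}$, that $L$ and $2^R$ are both $\Lambda^{o(1)}$, and that
\begin{equation}\label{eq:param}
\Lambda^t\geq n^{20},\qquad L<2^{t-1},\qquad t+tR<\tfrac12\log n .
\end{equation}

\subsection{Definition of the potential}

Let $s\in\{q,k\}$. Two $s$-sets are {\it far} if they share fewer than $30$ vertices, and {\it close} if they share more than $s-30$ vertices. Otherwise, they form an {\it overlap}. The next definition lists the other ways in which cliques may accumulate.

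\begin{definition}\label{def:config}
\begin{enumerate}
\item A {\em chain} is a sequence of $s$-sets, no two of which form an overlap, such that each member after the first has at least two vertices inside, and at least one vertex outside, the union of the earlier members. It is {\em tight} if all its members are close to the first one.
\item A {\em star with $j$ branches} is a sequence $(S,S_1,\dots,S_j)$ of $k$-sets such that $2\leq|S\cap S_i|\leq k-1$ for all $i$, and any two of $S_1,\dots,S_j$ share at most one vertex.
\item For a set $T$ of two or three vertices, a {\em $T$-fan} is a sequence of $t$ pairwise far $q$-sets that all contain $T$.
\end{enumerate}
\end{definition}

Let $\theta_2=\Lambda\mu/n^2$ and $\theta_3=\Lambda$. Since $n^2\leq\mu\leq n^3$, we have $\theta_h\geq1$ and $\theta_h\geq\Lambda\mu n^{-h}$ for $h\in\{2,3\}$. Let $Z$ be the sum of the following terms:
\begin{itemize}
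\item $\alpha_C$, for each overlap $C$ of $k$-sets and each chain $C$ of $k$-sets of length $t$;
\item $2^{Rj}\alpha_C$, for each star $C$ with $j\geq t$ branches;
\item $\beta_C$, for each overlap $C$ of $q$-sets and each tight chain $C$ of $q$-sets of length $t$;
\item $\theta_{|T|}^{-t}\beta_C$, for each set $T$ of two or three vertices and each $T$-fan $C$.
\end{itemize}
We also set
$$W=\frac{\Lambda^6}{n^2}\sum_{|S|=k}\alpha_S,\qquad X=\sum_{|S|=q}\beta_S,\qquad X_T=\sum_{|S|=q,\ S\supseteq T}\beta_S .$$
The potential that Bob keeps small is
$$\Phi=nZ+W-X/\mu .$$
The term $X$ measures his attack, $W$ limits the number of traps, and $Z$ keeps the cliques of both players spread out. Note that $X(P_0)=\mu$ and $W(P_0)\leq1/\Lambda$. The two properties of $Z$ below are proved in Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:initial}
We have $Z(P_0)\leq n^{-2}$.
\end{lemma}

\begin{lemma}\label{lem:local}
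Let $P$ be a position with $Z(P)\leq1$. Then $X_T(P)\leq\Lambda^2\mu/n^2$ if $|T|=2$, and $X_T(P)\leq\Lambda^2$ if $|T|=3$.
\end{lemma}

\subsection{Splitting the board}

Bob maintains a partition of the edges into a {\it main board} and some {\it side boards}. The edges of the side boards are the frozen ones, and at the beginning there are none. The {\it main position} records only the moves made on the main board. In particular, a frozen edge stays unclaimed in the main position, whatever happens to it in the actual play. Traps and values always refer to the main position.

By Observation~\ref{obs:pass}, we may let Bob pass. He plays as follows.
\begin{itemize}
\item If Alice claims an edge of the main board, Bob first runs a {\it phase}. As long as some trap has not been recorded, he chooses one, {\it records} it and freezes all its free edges. The edges frozen during the phase form a new side board. Then he claims a free edge of maximum value with respect to $\Phi$, or passes if there is no free edge.
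\item If Alice claims an edge of a side board $Q$, Bob answers in $Q$, or passes if $Q$ is full. He follows the strategy of Corollary~\ref{cor:ES} for the sets $E(S)\cap Q$, where $S$ ranges over the traps recorded in the phase that created $Q$. We will check that the corollary applies.
\end{itemize}
Once a trap is recorded, each of its edges is frozen or belongs to Alice in the main position, and this never changes.

Let $P_i$ be the main position just after the $i$th move of Alice on the main board. The $i$th phase takes place in $P_i$.

\begin{lemma}\label{lem:invariant}
For each $i\geq1$, we have $X(P_i)\geq\mu/2$, $W(P_i)\leq\Lambda^2$ and $Z(P_i)\leq n^{-1/2}$.
\end{lemma}

\begin{proof}
We prove by induction that
\begin{equation}\label{eq:inv}
Z(P_i)\leq1\qquad\text{and}\qquad\Phi(P_i)\leq-\tfrac34+(i-1)\Lambda^2/\mu .
\end{equation}
Let us first see that~\eqref{eq:inv} implies the statement for $P_i$. Since $i\leq n^2$ and $\mu\geq\Lambda^7n^2$, we have $\Phi(P_i)\leq-1/2$, and thus $X(P_i)\geq\mu/2$. Summing Lemma~\ref{lem:local} over all pairs $T$ gives $X(P_i)\leq\Lambda^2\mu$. Hence $nZ(P_i)+W(P_i)\leq\Lambda^2$, which gives the two other bounds.

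The first move at most doubles $Z$ and $W$, and it decreases $X$ by at most $\Lambda^2\mu/n^2$ by Lemmas~\ref{lem:initial} and~\ref{lem:local}. Hence $\Phi(P_1)\leq-1+o(1)$, and~\eqref{eq:inv} holds for $i=1$.

Assume that it holds for $i$, and that $P_{i+1}$ arises from an edge $e$ of Bob and an edge $g$ of Alice. We have $Z(P_{i+1})\leq4Z(P_i)\leq4n^{-1/2}\leq1$. The edge $g$ was free when Bob chose $e$, so Lemma~\ref{lem:round} applies. The only negative terms of $\Phi$ are those of $-X/\mu$. Let $T$ consist of three of the ends of $e$ and $g$. Then
$$\Phi(P_{i+1})-\Phi(P_i)\leq X_T(P_i)/\mu\leq\Lambda^2/\mu$$
by Lemma~\ref{lem:local}, which completes the induction.
\end{proof}

Two recorded traps are {\it adjacent} if they share at least two vertices, and a {\it cluster} is a connected component for this relation. The last technical lemma says that the chain reaction between traps stays short.

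\begin{lemma}\label{lem:cluster}
At all times, every cluster $\mathcal C$ has at most $L$ members, and $E(\mathcal C)$ contains at most $R$ frozen edges.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:regular}}

\begin{proof}
Let $P^*$ be the last of the positions $P_i$. After the last phase, at most one edge is free. Indeed, otherwise a free edge would remain after the answer of Bob, and Alice would eventually play on the main board again.

We first prove that Alice has no clique of order $k$. Consider a phase, started by an edge $g$ of Alice, and let $Q$ be the side board that it creates. Let $S$ be a trap recorded in this phase. It had more than $t$ free edges at the end of the previous phase (or in $P_0$, for the first phase), and Bob has claimed none of them since. All these edges except possibly $g$ are frozen in the current phase, so $|E(S)\cap Q|\geq t$.

Moreover, $S$ lost a free edge before it was recorded. Hence $E(S)$ contains $g$ or an edge frozen by an earlier trap of the same phase. It follows that all the traps of the phase lie in one cluster, and there are at most $L$ of them by Lemma~\ref{lem:cluster}. Since $L2^{-t}<1/2$, Corollary~\ref{cor:ES} applies on $Q$. Thus Alice completes no recorded trap. A $k$-set that is never recorded is not a trap after the last phase. As it has at most one free edge, it contains an edge of Bob. Therefore $\omega(G_A)\leq q$.

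We now prove that Bob has a clique of order $q$. By Lemma~\ref{lem:cluster}, each recorded trap $S$ satisfies $\alpha_S(P^*)\geq2^{-R}$. Since $W(P^*)\leq\Lambda^2$, there are at most $2^R\Lambda^{-4}n^2$ recorded traps. Each of them froze at most $t$ edges. Hence the number of unclaimed edges in $P^*$ is at most
$$1+t2^R\Lambda^{-4}n^2\leq\Lambda^{-3}n^2 .$$
By Lemma~\ref{lem:local}, the $q$-sets that contain such an edge contribute at most $\Lambda^{-3}n^2\cdot\Lambda^2\mu/n^2=\mu/\Lambda$ to $X(P^*)$. But $X(P^*)\geq\mu/2$. So some $q$-set $S$ has no unclaimed edge and satisfies $\beta_S(P^*)>0$. This set is a clique of Bob.
\end{proof}

\section{Proof of Lemmas~\ref{lem:initial}, \ref{lem:local} and~\ref{lem:cluster}}\label{sec:proofs}

\subsection{The initial potential}

Let $s\in\{q,k\}$. By Lemma~\ref{lem:regular}, we have $2^s=n^{2+o(1)}$ and $\mu_s\leq n^3$. Given a sequence $C$ of $s$-sets, the {\it cost} of an $s$-set $S$ is $2^{-|E(S)\setminus E(C)|}$. This is the factor by which $\alpha_C(P_0)=\beta_C(P_0)$ is multiplied when $S$ is appended to $C$.

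\begin{claim}\label{claim:cost}
Let $C$ be a nonempty sequence of at most $t$ sets of size $s$, and let $U$ be their union.
\begin{enumerate}
\item[(a)] If $C$ has one member, the $s$-sets that form an overlap with it have total cost at most $n^{-6}$.
\item[(b)] The $s$-sets that are close to some member of $C$ and are not contained in $U$ have total cost at most $n^{-1/2}$.
\item[(c)] For $h\in\{2,3\}$, the $s$-sets that are far from all the members of $C$ and have at least $h$ vertices in $U$ have total cost at most $\Lambda^{1/2}\mu_sn^{-h}$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $f(i)=\binom n{s-i}2^{\binom i2-\binom s2}$. For a fixed $i$-set $I\subseteq U$, the $s$-sets $S$ with $S\cap U=I$ have total cost at most $f(i)$. We have
\begin{equation}\label{eq:f}
f(i)\leq\mu_s\left(\frac{s2^{i/2}}{n-s}\right)^i\qquad\text{and}\qquad f(s-j)\leq\left(n2^{-s+(j+1)/2}\right)^j .
\end{equation}

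(a) For $30\leq i\leq s/2$, we have $s^22^{i/2}/(n-s)\leq n^{-1/2+o(1)}$, so $\binom sif(i)\leq n^{3-i/3}\leq n^{-7}$. For $30\leq j\leq s/2$, we have $sn2^{-s+(j+1)/2}\leq n^{-1/2+o(1)}$, so $\binom sjf(s-j)\leq n^{-j/3}\leq n^{-10}$. The total cost is thus at most $sn^{-7}$.

(b) Let $S$ be close to the member $S'$ of $C$. There are at most $t$ choices for $S'$, at most $s^{30}$ for $S'\setminus S$, and at most $(ts)^{30}$ for $(S\cap U)\setminus S'$. This makes at most $L$ choices in all. Each vertex of $S\setminus U$ is joined to $S\cap S'$ by more than $s-30$ edges, none of which is in $E(C)$. Hence the total cost is at most $L\sum_{j\geq1}(n2^{30-s})^j=n^{-1+o(1)}$.

(c) Such a set has at most $30t$ vertices in $U$. By~\eqref{eq:f}, the total cost is at most
$$\sum_{i=h}^{30t}(ts)^if(i)\leq\mu_s\sum_{i\geq h}\left(\frac{ts^22^{15t}}{n-s}\right)^i ,$$
and we conclude since $ts^22^{15t}=\Lambda^{o(1)}$.
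\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:initial}]
We bound the contribution of each kind of term to $Z(P_0)$ by choosing the members of $C$ one after the other. For $s=k$ and $h=2$, the three bounds of Claim~\ref{claim:cost} add up to at most $\Lambda^{-6}$, since $\mu_k\leq\Lambda^{-7}n^2$. Recall also that $\Lambda^t\geq n^{20}$.
\begin{itemize}
\item By (a), the overlaps contribute at most $(\mu_q+\mu_k)n^{-6}\leq2n^{-3}$.
\item By (b) and (c), the chains of $k$-sets contribute at most $\mu_k\Lambda^{-6(t-1)}\leq n^{-3}$.
\item By (b), the tight chains of $q$-sets contribute at most $\mu n^{-(t-1)/2}\leq n^{-3}$.
\item In a star $(S,S_1,\dots,S_j)$, the sets $E(S_1),\dots,E(S_j)$ are disjoint. So the cost of $S_i$ given the earlier members equals its cost given $S$ alone. By (a), (b) and (c), the stars contribute at most $\mu_k\sum_{j\geq t}(2^R\Lambda^{-6})^j\leq n^{-3}$.
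\item Let $|T|=h\in\{2,3\}$. The first member of a $T$-fan gives a factor of at most $f(h)\leq\Lambda^{1/2}\mu n^{-h}$ by~\eqref{eq:f}, and so does each later member by (c). Since $\theta_h\geq\Lambda\mu n^{-h}$, the $T$-fans contribute at most $\Lambda^{-t/2}\leq n^{-10}$. There are at most $n^3$ sets $T$.
\end{itemize}
Altogether, $Z(P_0)\leq6n^{-3}\leq n^{-2}$.
\end{proof}

\subsection{The cliques of Bob}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $|T|=h\in\{2,3\}$. It is enough to prove that every position $P$ satisfies
\begin{equation}\label{eq:local}
X_T(P)\leq\tfrac12\Lambda\theta_h\,(1+Z(P)).
\end{equation}
Both sides are the expectations of their values on a uniformly random completion of $P$. We may thus assume that $P$ is complete. Then $X_T(P)$ is the number of cliques of Bob of order $q$ that contain $T$.

From this family, remove the first member of each overlap and of each tight chain of length $t$ that it contains. Each of these configurations contributes $1$ to $Z(P)$, so at most $Z(P)$ cliques are removed. Let $\mathcal K$ be the remaining family. Any two of its members are close or far.

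Let $S\in\mathcal K$, and take a maximal tight chain in $\mathcal K$ that starts with $S$. It has fewer than $t$ members. By maximality, its union contains every member of $\mathcal K$ that is close to $S$. Hence at most $q^{30}(tq)^{30}\leq L$ members of $\mathcal K$ are close to $S$, including $S$ itself. We can therefore choose greedily $m\geq|\mathcal K|/L$ pairwise far members of $\mathcal K$.

If $m\geq t$, these members form at least $(m-t)^t$ different $T$-fans, so $((m-t)/\theta_h)^t\leq Z(P)$. In all cases, $m\leq t+\theta_h(1+Z(P))$. We obtain
$$X_T(P)\leq Z(P)+L\big(t+\theta_h(1+Z(P))\big).$$
This implies~\eqref{eq:local}, since $\theta_h\geq1$ and $1+L(t+1)\leq\Lambda/2$.
\end{proof}

\subsection{Clusters of traps}

We first bound the clusters that avoid overlaps and long chains. Note that a frozen edge of $E(\mathcal C)$ was necessarily frozen by a member of the cluster $\mathcal C$.

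\begin{claim}\label{claim:small}
Let $\mathcal C$ be a cluster that contains no overlap and no chain of length $t$. Then $\mathcal C$ has at most $L$ members, and they froze at most $R$ edges.
\end{claim}

\begin{proof}
Take a maximal chain in $\mathcal C$, and let $U$ be its union. Assume that some member of $\mathcal C$ is not contained in $U$. By connectivity, there is such a member that is adjacent to a member contained in $U$. It extends the chain, a contradiction.

Thus every member of $\mathcal C$ is contained in $U$. It shares at least $k/t\geq30$ vertices with some member of the chain, and is therefore close to it. This gives $|\mathcal C|\leq tk^{30}(tk)^{30}\leq L$. Two sets that are close to a third one share more than $k-60\geq30$ vertices. Hence closeness is an equivalence relation on $\mathcal C$, and it has fewer than $t$ classes.

Fix a class and list its members in the order in which they were recorded. Let $S_0$ be the first one. Call a member {\it new} if it has a vertex that belongs to no earlier member of the class. The new members form a chain, so there are fewer than $t$ of them. They froze at most $t^2$ edges, and the union $U'$ of the class has at most $k+30t$ vertices.

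Consider now an edge frozen by a member $S$ of the class that is not new. This edge lies in no earlier trap. In particular, it has an end $v\in U'\setminus S_0$. The first member of the class that contains $v$ was recorded before $S$, so the other end of the edge is one of the at most $30t$ vertices of $U'$ outside that member. There are thus at most $(30t)^2$ such edges. Summing over the classes gives at most $t(t^2+900t^2)\leq R$ frozen edges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
We use induction on the number of recorded traps. Assume that the statement holds when a trap $S$ is about to be recorded, and let $P$ be the current main position. By Lemma~\ref{lem:invariant}, $Z(P)\leq n^{-1/2}$.

Let $\mathcal C_1,\dots,\mathcal C_j$ be the clusters that contain a trap adjacent to $S$. Recording $S$ merges them with $S$ into one cluster $\mathcal C$, and does not affect the other clusters. The set $E(\mathcal C)$ contains no edge of Bob in $P$. Each of its unclaimed edges is either a free edge of $S$ or an edge frozen by a member of some $\mathcal C_i$. Hence there are at most $t+Rj$ of them.

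Assume that $j\geq t$, and choose a trap $S_i\in\mathcal C_i$ adjacent to $S$ for each $i$. Traps of distinct clusters share at most one vertex, so $(S,S_1,\dots,S_j)$ is a star. Its contribution to $Z(P)$ is at least $2^{Rj}\,2^{-t-Rj}=2^{-t}>n^{-1/2}$, a contradiction.

Thus $j<t$. By~\eqref{eq:param}, $E(\mathcal C)$ has fewer than $\frac12\log n$ unclaimed edges. An overlap or a chain of length $t$ in $\mathcal C$ would then contribute more than $n^{-1/2}$ to $Z(P)$. So there is none, and Claim~\ref{claim:small} completes the induction.
\end{proof}

\end{document}
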